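\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bm}{\mathbf}
\newcommand{\topic}[1]{\vspace{0.05in}\noindent{\bf #1}}

\title{Multiple Equilibria and the Threshold of Asynchronous Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaggard, Lutz, Schapira, and Wright showed that a fair scheduler can make a system with two equilibria oscillate, provided that its nodes have bounded recall and ignore all of their own actions. We show that it suffices for each node to ignore its current action and for each state to be forgotten eventually. We then determine how much asynchrony the scheduler needs. Suppose that the nodes apply fixed rules to the last $k$ states, ignore their own last $h$ actions, and interact along a graph with clique number $\omega\geq2$. Then some oscillation activates every node at least once in every $k\omega-\min\{h,k-1\}$ steps. This bound is optimal for all $1\leq h\leq k$ and all $\omega\geq2$. On every such graph it is exact when $h<k$, and within one step of exact when $h=k$. The previous bound, due to Dolev et al., was $n-1$ for $n$ nodes and $k=1$. We also show that the optimal bound in terms of $n$, which is $kn-h$, can be met with at most two activations per step.
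\end{abstract}

\section{Introduction}

Routers choosing paths, gates in a circuit, and players revising their strategies all react repeatedly to what their neighbors have recently done. Usually no one coordinates the timing of these reactions, and one would like the system to reach an equilibrium regardless. Jaggard, Lutz, Schapira, and Wright~\cite{JLSW} found a general obstacle. If the nodes have bounded recall and are \emph{self-independent}, meaning that they ignore their own past and present actions, then the presence of two equilibria lets an adversarial scheduler prevent convergence.

That scheduler may delay a node for an arbitrarily long time, whereas real systems often come with timing guarantees. A schedule is \emph{$r$-fair} if it activates each node in every $r$ consecutive steps, and it is natural to ask for the least $r$ at which the obstacle appears. For $n$ nodes that react only to the current state, Dolev, Erdmann, Lutz, Schapira, and Zair~\cite{DELSZ} showed that $r=n-1$ suffices, and that this is optimal when every node observes every other. In a large sparse network, however, a delay of $n-1$ steps is very long. Their result leaves open whether modest timing guarantees can protect such a network.

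Our main result (Theorem~\ref{thm:main}) shows that the relevant parameter is the clique number $\omega$ of the network. For self-independent nodes that apply fixed rules to the last $k$ states, two equilibria imply an oscillation under a $(k(\omega-1)+1)$-fair schedule. On a triangle-free network of any size, for instance, best-response dynamics with two equilibria can oscillate without any player being idle twice in a row. The theorem also weakens both hypotheses of Jaggard et al. A node may use all of its own actions except the current one, and recall may be unbounded as long as each state is eventually forgotten.

We complement this with matching constructions (Theorem~\ref{thm:tight}). If the nodes recall $k$ states and ignore their own last $h<k$ actions, then the threshold is exactly $k\omega-h$ on every graph with an edge. For self-independent nodes it is $k(\omega-1)$ or $k(\omega-1)+1$. Both values occur, and deciding between them is NP-hard. We also show that the scheduler never needs to activate more than two nodes at once, even if it must meet the optimal fairness bound for $n$ nodes (Theorem~\ref{thm:pairs}).

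\section{Related Work}\label{sec:related}

We describe the results that we strengthen and the techniques that we borrow.

\topic{Multiple equilibria and oscillation.} Sami et al.~\cite{SSZ} proved that multiple stable routing trees allow the Border Gateway Protocol (BGP) to oscillate. The general theorem for self-independent, bounded-recall systems is due to Jaggard et al.~\cite{JSW,JLSW}, whose model we use. It gives no bound on the time between a node's activations.

\topic{Bounded asynchrony.} Jaggard, Schapira, and Wright~\cite{JSW} observed that if each of $n$ nodes computes the OR of the others' bits, then the system has two equilibria and converges under all $r$-fair schedules with $r<n-1$. Our lower bounds generalize this example. The matching upper bound of Dolev et al.~\cite{DELSZ} is the strongest earlier result that we know. We use their idea of coupling two trajectories so that a single discrepancy is handed from node to node. By inserting idle steps, as in~\cite{JLSW}, and merging color classes, one can extend their bound to $k(\chi-1)$ for self-independent nodes on a graph with chromatic number $\chi$. This exceeds our bound by an unbounded factor, since triangle-free graphs can have arbitrarily large chromatic number.

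\topic{Impossibility of consensus.} The proofs in~\cite{JLSW,DELSZ} are valency arguments in the style of Fischer, Lynch, and Paterson~\cite{FLP}. Ours is closer to the proof that Gafni and Losa~\cite{GL}, building on V\"olzer~\cite{Vol}, gave for the impossibility theorem of Santoro and Widmayer~\cite{SW}. Like them, we label a configuration by the outcome of its undisturbed continuation and look for a change of label along a chain of neighboring configurations. The new ingredient is a way of ordering the chain under which a long delay of any node exhibits a large clique.

\section{Asynchronous Interaction on a Network}\label{sec:model}

We use the model of~\cite{JLSW}, except that action spaces need not be finite.

\begin{definition}
An \emph{interaction system} has nodes $[n]=\{1,\ldots,n\}$, a nonempty action space $A_i$ for each node $i$, and \emph{states} $\bm a\in A_1\times\cdots\times A_n$. A \emph{history} ending at time $t$ is a sequence of states $H=(\bm a^0,\ldots,\bm a^t)$. Node $i$ has a \emph{reaction function} $f_i$ from histories to $A_i$, and $\bm f=(f_1,\ldots,f_n)$. \emph{Activating} a set $S\subseteq[n]$, possibly empty, extends $H$ to the history $H\cdot S$ with
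\[
a_i^{t+1}=\begin{cases}f_i(H)&\text{if }i\in S,\\ a_i^t&\text{otherwise.}\end{cases}
\]
A \emph{schedule} specifies the set to activate at each step. An arbitrary initial history and a schedule determine an infinite sequence of states, called a \emph{trajectory}.
\end{definition}

We call a pair $(i,t)$ a \emph{cell}. It holds the action $a_i^t$, and it is \emph{active} or \emph{idle} according to whether $i$ is activated at time $t$. The \emph{synchronous} schedule makes every cell active.

\subsection{Fairness and Convergence}

\begin{definition}
A schedule is \emph{fair} if it activates every node infinitely often, and \emph{$r$-fair} if it activates every node in every $r$ consecutive steps. A trajectory \emph{converges} to $\bm b$ if it is eventually constant at $\bm b$. A \emph{limit state} is a state to which some fair trajectory converges. A system is \emph{convergent} if all fair trajectories converge, and \emph{$r$-convergent} if all $r$-fair trajectories do.
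\end{definition}

Conditions on a schedule apply only to the steps after the initial history. Any prefix of a trajectory can serve as its initial history, so it is always enough to verify such conditions from some time on.

\subsection{Restrictions on Reaction Functions}

We relax each of the two restrictions in~\cite{JLSW}, and we keep track of who observes whom.

\begin{definition}
A system is \emph{$h$-blind} if, for all $i$ and $t$, the value $f_i(\bm a^0,\ldots,\bm a^{t-1})$ does not depend on the actions $a_i^s$ with $s\geq t-h$. It is \emph{self-independent} if it is $h$-blind for every $h$.
\end{definition}

\begin{definition}
A system has \emph{fading recall} if there is a nondecreasing, unbounded integer function $\mu$, with $0\leq\mu(t)<t$, such that $\bm f(\bm a^0,\ldots,\bm a^{t-1})$ depends only on $t$ and on $\bm a^{\mu(t)},\ldots,\bm a^{t-1}$. These are the states \emph{recalled} at time $t$. The system has \emph{$k$-recall} if we can take $\mu(t)=\max\{0,t-k\}$. It is then \emph{stationary} if, for all $t\geq k$, the same function is applied to the last $k$ states.
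\end{definition}

Bounded recall means $k$-recall for some $k$. A system that remembers the most recent $99\%$ of its history still has fading recall. For $k$-recall systems, $k$-blindness is the same as self independence.

\begin{definition}
Node $u$ \emph{reads} node $j\neq u$ if $f_u$ takes different values on two histories that differ only in actions of $j$. A system is \emph{on} an undirected graph $G$ with vertex set $[n]$ if $u$ and $j$ are adjacent whenever $u$ reads $j$.
\end{definition}

\begin{definition}
A state $\bm b$ is \emph{stable} if $\bm f(\bm b,\ldots,\bm b)=\bm b$ whenever the number of copies of $\bm b$ is sufficiently large.
\end{definition}

Under fading recall, if all states recalled at a sufficiently late time equal a stable state $\bm b$, then the system stays at $\bm b$ under every schedule. In a stationary system, the limit states are exactly the stable states.

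\section{General Non-convergence Result}\label{sec:main}

We can now state our main theorem. The theorem of Jaggard et al.~\cite{JLSW} is part~(a) for self-independent systems with bounded recall and finite action spaces.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be a $1$-blind interaction system with fading recall and multiple limit states.
\begin{enumerate}
\item[(a)] $\Gamma$ is not convergent.
\item[(b)] Suppose that $\Gamma$ has $k$-recall, is $h$-blind for some $1\leq h\leq k$, and is on a graph with clique number $\omega$. If $\Gamma$ is stationary, or more generally if all of its limit states are stable, then $\Gamma$ is not $r$-convergent for
\[r=k\omega-\min\{h,k-1\}\,.\]
\end{enumerate}
\end{theorem}

Section~\ref{ssec:proof} contains the proof. Section~\ref{ssec:pairs} limits the number of simultaneous activations, and Section~\ref{ssec:tight} shows that the bounds are optimal.

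\subsection{Proof of Main Theorem}\label{ssec:proof}

Lemma~\ref{lem:unstable} disposes of limit states that are not stable. We then find two histories whose synchronous outcomes differ because of a single cell (Lemma~\ref{lem:start}), and show that any such pair leads to a later one (Lemma~\ref{lem:extend}). This step leaves some cells idle, in an order that we may choose. We choose it so that long delays produce large cliques (Lemma~\ref{lem:clique}), which makes the resulting schedule fair (Lemma~\ref{lem:fair}). Throughout, $\Gamma$ is as in the theorem, and for part~(a) we take $h=1$ and the complete graph.

\begin{lemma}\label{lem:unstable}
If some limit state is not stable, then $\Gamma$ is not convergent.
\end{lemma}
\begin{proof}
We adapt the argument of~\cite[Lemma~2]{JLSW}. Let $\bm b$ be such a state, and let $g_i(t)$ be the reaction of node $i$ at time $t$ when all recalled states are $\bm b$. Since $\bm b$ is a limit state, each node $i$ has $g_i(t)=b_i$ for infinitely many $t$. Since it is not stable, some node $j$ has $g_j(t)\neq b_j$ for infinitely many $t$. Hence there are infinitely many $t$ with $g_j(t)\neq b_j$ and $g_j(t+1)=b_j$.

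Start at $\bm b$ and repeat the following, activating no one except as stated. Wait until all recalled states are $\bm b$. Activate each node $i$ at a time when $g_i$ equals $b_i$. Then activate $j$ at two consecutive times $t,t+1$ as above. The system leaves $\bm b$ at time $t$. It returns at time $t+1$, because $j$ ignores its current action. This trajectory is fair and does not converge.
\end{proof}

From now on we may assume that all limit states are stable. We may also assume that every synchronous trajectory converges, since these trajectories are $1$-fair. Let $L(H)$ be the limit of the synchronous trajectory from $H$. Then $L(H)=L(H\cdot[n])$. If $H$ ends at time $t$, then $L(H)$ depends only on $t$ and the states recalled at time $t+1$.

\begin{definition}
Histories $H,H'$ ending at time $t$ form a \emph{$(j,t)$-critical pair} if $L(H)\neq L(H')$ and their states at times $\mu(t+1),\ldots,t$ differ only in the cell $(j,t)$.
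\end{definition}

\begin{lemma}\label{lem:start}
A critical pair exists.
\end{lemma}
\begin{proof}
Otherwise, changing one action in the last state of a history never changes $L$, so neither does replacing the whole last state. Thus $L(H)=L(H\cdot[n])=L(H,\bm b)$ for every history $H$ and state $\bm b$. If $\bm b$ is stable, then appending sufficiently many copies of it gives $L(H)=\bm b$. This cannot hold for two different stable states.
\end{proof}

Let $\varphi(t)=\max\{s:\mu(s)\leq t\}$ be the last time at which state $t$ is recalled. Under $k$-recall, $\varphi(t)=t+k$. Call a cell $(u,s)$ \emph{exposed} to $(j,t)$ if $t<s\leq\varphi(t)$ and either $u$ reads $j$, or $u=j$ and $s>t+h$. The reaction in any other cell is independent of $a_j^t$. In particular, $(j,t+1)$ is not exposed.

\begin{lemma}\label{lem:extend}
Let $H,H'$ be a $(j,t)$-critical pair, and list the cells exposed to $(j,t)$ as $c_1,\ldots,c_N$, in any order with nondecreasing times. Then there are a cell $c_i=(u,s)$ and a $(u,s)$-critical pair $K,K'$ with the following properties. In both $K$ and $K'$, the cells $c_1,\ldots,c_{i-1}$ are idle, and all cells with times in $(t,s]$ other than $c_1,\ldots,c_i$ are active. Moreover, one of two cases holds.
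\begin{itemize}
\item \emph{Split:} $i<N$, both $K$ and $K'$ extend the same member of $\{H,H'\}$, and $c_i$ is active in exactly one of them.
\item \emph{Handover:} $i=N$, $K$ extends $H$, $K'$ extends $H'$, and $c_N$ is active in both. After time $t$ they differ only in $c_N$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that we extend $H$ and $H'$ using the same activations, with $(j,t+1)$ active. If the extensions agree at all times in $(t,s)$, then at time $s$ they can differ only in cells that are both exposed and active. Indeed, the reaction in an unexposed cell ignores the one recalled difference, and an idle cell copies a cell in which the extensions agree. In particular $N\geq1$, since otherwise the synchronous trajectories would agree after time $t$. The time of $c_N$ is then $\varphi(t)$.

For $0\leq i<N$, let $H_i$ and $H'_i$ extend $H$ and $H'$ to time $\varphi(t)$, with $c_1,\ldots,c_i$ idle and all other cells active. Consider the chain
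\[H_0,\ H_1,\ \ldots,\ H_{N-1},\ H'_{N-1},\ \ldots,\ H'_1,\ H'_0\,.\]
Since $L(H_0)=L(H)\neq L(H')=L(H'_0)$, two consecutive members have different values of $L$.

If they are $H_{N-1}$ and $H'_{N-1}$, then by the first paragraph they differ after time $t$ only in $c_N$. As $\mu(\varphi(t)+1)>t$, they form a critical pair, and we have a handover. Otherwise, by symmetry, they are $H_{i-1}$ and $H_i$ for some $1\leq i<N$. Both are synchronous after the time $s$ of $c_i$, so truncating them at $s$ preserves $L$. The truncations differ only in $c_i$, and we have a split.
\end{proof}

Starting from Lemma~\ref{lem:start}, we apply Lemma~\ref{lem:extend} repeatedly to obtain $(j_m,t_m)$-critical pairs for $m=0,1,2,\ldots$. We call the interval $(t_m,t_{m+1}]$ \emph{stage $m$}, and we \emph{mark} the cells $c_1,\ldots,c_i$ of that stage. The last of them is $(j_{m+1},t_{m+1})$. Every idle cell after time $t_0$ is marked.

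It remains to choose the order. Let the \emph{age} $\alpha_m(u)$ be the largest $\ell\geq0$ such that $u$ is marked at all times in $(t_m-\ell,t_m]$. In stage $m$, among the exposed cells with a given time, \emph{we list the cell of $j_m$ first, if it is exposed, and then the cells of the readers of $j_m$ in nondecreasing order of $\alpha_m$}.

\begin{lemma}\label{lem:clique}
Suppose that $p\leq q$ and that $u$ is marked at all times in $[t_p+1,t_q+1]$. Then each node in the sequence $j_p,\ldots,j_q,u$ reads all of the earlier ones. In particular, these nodes form a clique, and $q-p+1\leq\omega-1$.
\end{lemma}
\begin{proof}
We first claim that $j_{m+1}$ maximizes $\alpha_{m+1}$. A node that is not marked at time $t_{m+1}$ has age $0$. Among the nodes that are, $j_{m+1}$ comes last in the list. The age of $j_m$ is less than $t_{m+1}-t_m$, because $(j_m,t_m+1)$ is not exposed. A reader $v$ of $j_m$ that is marked at time $t_{m+1}$ has age $\alpha_m(v)+t_{m+1}-t_m$. The claim now follows from our choice of order.

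A node marked at time $t_l+1$ reads $j_l$. Thus $u$ reads $j_p,\ldots,j_q$. For $p\leq l<m\leq q$, the claim gives $\alpha_m(j_m)\geq\alpha_m(u)\geq t_m-t_p$. So $j_m$ is marked at time $t_l+1$, and it reads $j_l$.
\end{proof}

\begin{lemma}\label{lem:fair}
Consider a schedule that, after time $t_0$, activates every unmarked cell and the cell $c_N$ of every handover. This schedule is fair. Under the hypotheses of part~(b), it is $r$-fair.
\end{lemma}
\begin{proof}
Let $R$ be a maximal interval of times at which a node $u$ is marked. By Lemma~\ref{lem:clique}, $R$ contains the first step of at most $\omega-1$ stages. Hence $R$ is finite, and the schedule is fair.

In part~(b), every stage has length at most $k$. Within stage $m$, the marked times of a node form an interval that begins at $t_m+1$, or at $t_m+h+1$ if the node is $j_m$. If $R$ begins at the first step of a stage, then $|R|\leq k(\omega-1)\leq r-1$, as required. Otherwise, $R$ begins at $t_m+h+1$ for some $m$ with $u=j_m$. In this case $h<k$ and $R\subseteq(t_m+h,t_{m+\omega}]$, so $|R|\leq k\omega-h=r$.

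It remains to treat the case $|R|=r$. Put $q=m+\omega-1$. Then stages $m,\ldots,q$ all have length $k$, and $R=(t_m+h,t_q+k]$. We claim that $(u,t_q+k)$ is the last cell in the list for stage $q$. If $\omega=1$, this holds because no node reads another. If $\omega\geq2$, then by Lemma~\ref{lem:clique}, $u$ reads $j_q$ and the nodes $j_{m+1},\ldots,j_q,u$ form a clique of size $\omega$. Suppose that another reader $v$ of $j_q$ had $\alpha_q(v)\geq\alpha_q(u)$. Then $v$ would be marked throughout $(t_m+h,t_q]$. It would therefore read $j_{m+1},\ldots,j_{q-1}$ and, being marked in stage $m$, also $j_m=u$. This would give a clique of size $\omega+1$, so the claim holds.

The last cell in the list is marked only in a handover, and there it is active. So $u$ is idle at no more than $r-1$ times in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each member of each critical pair after the first extends a member of the preceding pair. By K\"onig's lemma, these extensions contain an infinite branch. Every infinite branch is a trajectory whose schedule satisfies Lemma~\ref{lem:fair}, so it suffices to find one that does not converge.

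Suppose that there are infinitely many splits and that an infinite branch converges to $\bm b$. Then $\bm b$ is a limit state, hence stable. At a sufficiently late split, in a cell $(u,s)$, both histories agree with the branch before time $s$, and all states recalled at time $s$ are $\bm b$. The action of $u$ at time $s$ is then $b_u$ whether or not it is activated. So the two histories are equal, a contradiction.

Otherwise, all stages from some stage $M$ on are handovers. They produce two infinite branches that differ, after time $t_M$, exactly in the cells $(j_m,t_m)$. Some node $j$ equals $j_m$ for infinitely many $m>M$. For these $m$, the branches differ in $(j,t_m)$ and agree in $(j,t_m+1)$. So they cannot both converge.
\end{proof}

\subsection{Two Activations per Step}\label{ssec:pairs}

The schedule above may activate almost all nodes at once. Some simultaneity is necessary, since two nodes that copy each other converge if they are never activated together. We show that pairs are always enough, with no loss in the fairness bound as a function of $n$. For $k=h=1$, this strengthens the bound of Dolev et al.~\cite{DELSZ}, whose scheduler may activate any number of nodes.

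\begin{theorem}\label{thm:pairs}
Let $n\geq2$ and $1\leq h\leq k$. Every stationary, $h$-blind, $k$-recall system with $n$ nodes and multiple limit states has a non-convergent $(kn-h)$-fair trajectory that activates at most two nodes per step.
\end{theorem}
\begin{proof}
If $h=k$, then $\bm a\mapsto\bm f(\bm a,\ldots,\bm a)$ defines a self-independent $1$-recall system with the same stable states. Its trajectories can be reproduced in the original system by activating nodes only at multiples of $k$. This turns $(n-1)$-fairness into $k(n-1)$-fairness. We may therefore assume that $h<k$ or $h=k=1$. Suppose for contradiction that all trajectories of the stated kind converge.

\emph{Plans.} A \emph{position} $X$ consists of a history ending at a time $t\geq k$ and a queue containing all nodes. To form $X\cdot S$, activate $S$ and move its members to the back of the queue, in order of index. A \emph{plan} at $X$ is a pair $(j,\tau)$ with $t-k<\tau\leq t$. It prescribes step $t+1$ by two rules.
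\begin{itemize}
\item If $t+1\leq\tau+h$, activate $j$.
\item If $t+1=\tau+k$, activate the first node $j'\neq j$ in the queue, and continue with the plan $(j',t+1)$. Otherwise continue with $(j,\tau)$.
\end{itemize}
No other node is activated. If a plan is followed forever, then the nodes eventually take turns in a fixed cyclic order. A node whose turn begins at time $\tau$ is active at times $\tau,\ldots,\tau+h$ and next at $\tau+kn$. Hence the trajectory that follows a plan $P$ from $X$ converges. Denote its limit by $L(X,P)$.

If $X$ and $X'$ end at time $t$ and differ only in the cell $(j,t)$ and in the place of $j$ in the queue, then
\begin{equation}\label{eq:plan}
L(X,(j,t))=L(X',(j,t))\,.
\end{equation}
Indeed, the two trajectories use the same schedule. By induction, using blindness and $k$-recall, they differ only in cells $(j',\tau)$ that occur as successive plans. No node has two such cells at consecutive times, so the limits agree.

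\emph{Critical triples.} Call $(X,P,P')$ \emph{critical} if $L(X,P)\neq L(X,P')$. If no triple were critical, then $L(X,P)$ would be a function $L(X)$ of the position alone. By~\eqref{eq:plan}, it would not depend on the last state. We could then follow a plan for one step and replace the new state by a stable state $\bm b$, without changing $L$. Doing this $k$ times would show that $L(X)=\bm b$ for every stable $\bm b$. So a critical triple exists.

Given a critical triple at time $t$, let $z$ be the front of the queue, and let $S,S'$ be the sets prescribed by $P,P'$. A prescribed set has two members only if $k=1$, and then it contains $z$. So the sets
\[S,\quad S\cup\{z\},\quad\{z\},\quad S'\cup\{z\},\quad S'\]
all have size at most two. Delete consecutive repetitions to obtain $S_0,\ldots,S_q$, where $S_{i-1}$ and $S_i$ differ in a single node $v_i$. Put $P_i=(v_i,t+1)$ for $1\leq i\leq q$, and let $P_0,P_{q+1}$ be the continuations of $P,P'$. Then
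\[L(X\cdot S_0,P_0)\neq L(X\cdot S_q,P_{q+1})\,,\]
while $L(X\cdot S_{i-1},P_i)=L(X\cdot S_i,P_i)$ for $1\leq i\leq q$ by~\eqref{eq:plan}. Hence some triple $(X\cdot S_i,P_i,P_{i+1})$ is critical. Iterating gives an infinite trajectory with at most two activations per step. It never has $k$ consecutive copies of a stable state at the end of one of these positions, since all plans would then have the same limit. So it suffices to show that it is eventually $(kn-h)$-fair.

Fix a late time $p$, and at each time from $p$ on let $W$ be the set of nodes that have not been activated after $p$. These nodes form an initial segment of the queue. Call a step \emph{serving} if it activates the front of the queue. While $W$ is nonempty, each serving step shrinks it.

\emph{Fairness when $h<k$.} A step that is not serving is $S_0$ or $S_q$, so one of the two plans prescribes it. The new triple then contains the continuation of that plan and the plan $(z,t+1)$, whose prescribed step is serving. Consecutive non-serving steps therefore follow a single plan $(j,\tau)$. This plan has been followed since time $\tau$, because a plan survives only its own prescribed steps. It moved $j$ to the back of the queue at time $\tau+1<\tau+k$, so its step at time $\tau+k$ would be serving.

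Consequently, every $k$ consecutive late steps include a serving step. Also, some node is activated in $(p,p+k-h]$. Indeed, if step $p+1$ is empty, then its plan has $\tau+h\leq p$, and a serving step follows by time $\tau+k$. After this first activation, at most $n-1$ serving steps empty $W$. This happens by time $p+(k-h)+k(n-1)=p+kn-h$.

\emph{Fairness when $h=k=1$.} Here the sequence of sets is $S,\{z\},S'$, and every step is serving. The two plans of a critical triple name distinct nodes, and at time $p$ both lie in $W$. Whenever both lie in $W$, so do the first two nodes of the queue, and hence $S,S'\subseteq W$. The next step then either removes two nodes from $W$, or is $\{z\}$. In the latter case, the new plans name the nodes in $S\setminus\{z\}$ and $S'\setminus\{z\}$, which are still in $W$. This case cannot recur forever, so some step removes two nodes from $W$. Thus $W$ is empty by time $p+n-1$.
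\end{proof}

\subsection{Tightness of Main Theorem}\label{ssec:tight}

For a graph $G$ and $1\leq h\leq k$, define the \emph{threshold} $\rho_{k,h}(G)$ to be the least $r\geq1$ such that no stationary, $h$-blind, $k$-recall system on $G$ with multiple limit states is $r$-convergent. We write $F\vee F'$ for the join of two graphs, that is, their disjoint union with all edges between them added.

\begin{theorem}\label{thm:tight}
Let $G$ have clique number $\omega\geq2$.
\begin{enumerate}
\item[(a)] If $h<k$, then $\rho_{k,h}(G)=k\omega-h$.
\item[(b)] The threshold $\rho_{k,k}(G)$ is $k(\omega-1)$ or $k(\omega-1)+1$. It is the former if $G$ is $\omega$-colorable. It is the latter if $G$ has a subgraph $K_{\omega-2}\vee C$, where $C$ is an odd cycle.
\end{enumerate}
\end{theorem}

Since $K_{\omega-2}\vee C_5$ has clique number $\omega$, the bound in Theorem~\ref{thm:main} cannot be lowered for any $1\leq h\leq k$ and $\omega\geq2$. Taking $G=K_n$ shows the same for Theorem~\ref{thm:pairs}. Part~(b) gives the exact threshold for all perfect graphs and all triangle-free graphs with an edge.

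The lower bounds use the \emph{OR system} on a connected graph with at least one edge. Its actions are $0$ and $1$. A node activated at time $t$ chooses $1$ exactly when a neighbor played $1$ at some time in $[t-k,t-1]$, or it played $1$ itself at some time in $[t-k,t-h-1]$. This system is stationary and $h$-blind, and both $0^n$ and $1^n$ are limit states.

Consider a fair trajectory of this system that does not converge. A \emph{pulse} is a maximal interval $[s,e]$ during which a given node plays $1$. A pulse \emph{follows} $[s,e]$ if it is at an adjacent node and starts in $(e,e+k]$. The following facts hold after the initial history, and we ignore pulses that start within that history.
\begin{enumerate}
\item[(O1)] Every pulse is finite, and adjacent nodes never play $1$ at the same time. Indeed, two such nodes would keep each other at $1$ forever, and a permanent $1$ spreads to all nodes.
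\item[(O2)] Any $k$ consecutive states contain a $1$, since otherwise the system stays at $0^n$. So there are infinitely many pulses.
\item[(O3)] A pulse that follows $[s,e]$ contains the time $e+k$, since its node recalls a neighbor's $1$ until then. By (O1), two pulses that follow the same pulse are not at adjacent nodes.
\item[(O4)] If $[s,e]$ is a pulse of $v$, then a neighbor of $v$ activated at a time $t\in(s,e+k]$ chooses $1$. By (O1), its pulse containing $t$ follows $[s,e]$.
\end{enumerate}

\begin{lemma}\label{lem:orclique}
If the OR system on $K_\omega$, $\omega\geq2$, has a non-convergent $r$-fair trajectory, then $r\geq k\omega-h$.
\end{lemma}
\begin{proof}
By (O1), the pulses are disjoint in time. By (O2), an activated node chooses $1$ unless the most recent $1$ is its own. So every node has infinitely many pulses. Group the pulses into \emph{turns}, which are maximal sequences of consecutive pulses at the same node. Number the turns $0,1,2,\ldots$, beginning at a late one. Let turn $m$ belong to $v_m$, start at $s_m$, and end at $e_m$. By (O2), its first pulse follows the last pulse of turn $m-1$, and so ends no earlier than $e_{m-1}+k$. In particular, $d_m:=e_m-e_{m-1}\geq k$.

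Let $p_m$ be the last time in $[s_m,s_{m+1}]$ at which $v_m$ is activated. Then $p_m>e_m$, and $v_m$ chooses $0$ at time $p_m$. The most recent $1$ is its own, at time $e_m$, and is recalled by (O2). Hence $p_m\leq e_m+h$. The next activation of $v_m$ starts its next turn, which therefore starts by time $p_m+r$. So for each node, the intervals $[s_m,p_m+r)$ of its turns with $1\leq m\leq M$ cover all but a bounded number of the times up to $e_M$. As $M\to\infty$, this gives
\begin{equation}\label{eq:cover}
\omega e_M\leq rM+\sum_{m=1}^M(p_m-s_m)+O(1)\,.
\end{equation}

If $h=k$, we use $p_m\leq s_{m+1}$ to bound the sum by $e_M+k$. Since $e_M\geq kM$, we obtain $r\geq k(\omega-1)$.

If $h<k$, we claim that
\begin{equation}\label{eq:turn}
p_m-s_m\leq h+\omega(d_m-k)\,.
\end{equation}
Suppose first that turn $m$ is a single pulse. Since $v_m$ chooses $0$ at time $p_m$, it played $0$ at time $p_m-h-1<e_m$. Thus $s_m\geq p_m-h$, which gives~\eqref{eq:turn}. Otherwise, let $[s_m,e]$ be the first pulse of the turn, and let the second start at $s'$. Since $e\geq e_{m-1}+k$, all $1$s recalled at time $s'$ lie in $[s_m,e]$. Hence $s_m+h<s'\leq e+k$. For every $t\in[s',e+k]$, the interval $[t-k,t-h-1]$ meets $[s_m,e]$, so the second pulse lasts through time $e+k$. Therefore $d_m\geq2k$, and
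\[p_m-s_m\leq d_m+h\leq h+2(d_m-k)\,,\]
which again gives~\eqref{eq:turn}.

Summing~\eqref{eq:turn} and substituting into~\eqref{eq:cover} yields $0\leq M(r+h-k\omega)+O(1)$, so $r\geq k\omega-h$.
\end{proof}

\begin{lemma}\label{lem:orjoin}
Let $h=k$ and $\omega\geq2$, and let $C$ be an odd cycle. The OR system on $K_{\omega-2}\vee C$ is $k(\omega-1)$-convergent.
\end{lemma}
\begin{proof}
Put $r=k(\omega-1)$, and suppose that some $r$-fair trajectory does not converge. Call the nodes of $K_{\omega-2}$ \emph{hubs}. A \emph{chain} is a sequence of pulses $P_i=[s_i,e_i]$, at nodes $v_i$, in which each pulse follows the previous one. Since $h=k$, a pulse can only be started by a neighbor's $1$, so all but finitely many pulses follow another. Each pulse has finitely many followers, and there are infinitely many pulses. Hence there are arbitrarily long chains.

We claim that if $u$ is adjacent to all nodes of a chain $P_1,\ldots,P_{\omega-1}$, then $u$ has a pulse that follows $P_{\omega-1}$ and starts by time $s_1+r$. To see this, let $t\in(s_1,s_1+r]$ be a time at which $u$ is activated. By (O3), $e_{\omega-1}+k\geq s_1+r$. The intervals $(s_i,e_i+k]$ cover $(s_1,e_{\omega-1}+k]$, so by (O4), $t$ lies in a pulse of $u$ that follows some $P_i$. If $i<\omega-1$, then this pulse and $P_{i+1}$ contradict (O3). This proves the claim.

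By the claim and (O3), no node is adjacent to all nodes of a chain of $\omega$ pulses. Such a chain therefore has a pulse at every hub. It also has at least two pulses on $C$, since otherwise some node of $C$ would be adjacent to all of its nodes. So it has exactly one pulse at each hub and two on $C$. In a long chain, choose $\omega$ consecutive pulses of which the first is on $C$, and discard the first. We are left with a chain $P_1,\ldots,P_{\omega-1}$ whose nodes are the hubs and one node $c_0$ of $C$.

Now take any walk $c_0,c_1,c_2,\ldots$ in $C$, and define $v_i$ for $i\geq\omega$ as follows. If the preceding $\omega-1$ terms omit a hub, let $v_i$ be that hub. Otherwise let $v_i$ be the next node of the walk. By induction, any $\omega$ consecutive terms consist of all hubs and two consecutive nodes of the walk, so they form a clique. The claim lets us extend our chain along this sequence with $s_{i+\omega-1}\leq s_i+r$, while (O3) gives $e_{i+\omega-1}\geq e_i+r$. Thus, for $1\leq i\leq\omega-1$ and $q\geq0$, the pulse $P_{i+q(\omega-1)}$ contains the time $s_i+qr$.

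The index at which $c_g$ enters the sequence does not depend on the walk. So for each $g$ there is a time at which the endpoints of all walks of length $g$ from $c_0$ play $1$. If $C$ has length $2g+1$, then two of these endpoints are adjacent, contradicting (O1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Run the OR system on a subgraph of $G$, and let the remaining nodes always choose $0$. Lemma~\ref{lem:orclique} gives $\rho_{k,h}(G)\geq k\omega-h$, and Lemma~\ref{lem:orjoin} gives the stronger lower bound when $h=k$ and $G$ contains $K_{\omega-2}\vee C$. Theorem~\ref{thm:main} gives the general upper bounds.

If $G$ is $\omega$-colorable, regard each color class as one node whose action is the tuple of its members' actions. Members of a class do not read one another, so the resulting $\omega$-node system is still $h$-blind. Theorem~\ref{thm:pairs} gives $\rho_{k,h}(G)\leq k\omega-h$.
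\end{proof}

Finally, none of the remaining hypotheses in Theorem~\ref{thm:main} can be dropped.

\begin{example}
\emph{Blindness is needed.} As noted in~\cite{JLSW}, a single node that repeats its current action is convergent, and each of its actions is a limit state.
\end{example}

\begin{example}
\emph{Fading recall is needed.} Let each of two binary nodes play the action that the other had at time $0$. This system is self-independent and convergent, and it has four limit states.
\end{example}

\begin{example}
\emph{Stability is needed in part~(b).} Let two binary nodes copy each other's current action when the time is a power of two, and choose $0$ at all other times. This system is self-independent and has $1$-recall. Activating the nodes only at powers of two shows that $(1,1)$ is a limit state, as is $(0,0)$. For every $r$, however, each $r$-fair trajectory converges to $(0,0)$, because there are arbitrarily long intervals with no power of two.
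\end{example}

\section{Applications: Games, Circuits, and Network Protocols}

Jaggard et al.~\cite{JLSW} model several environments as stationary, self-independent, $1$-recall systems. Our results with $k=h=1$ bound the asynchrony needed to destabilize them.

\subsection{Game Dynamics}

In a game on a graph, each player's utility depends only on its own strategy and those of its neighbors. If best responses are unique, then best-response dynamics form a system on that graph whose stable states are the pure Nash equilibria. Theorems~\ref{thm:main} and~\ref{thm:pairs} give the following.

\begin{theorem}
Consider an $n$-player game on a graph with clique number $\omega$, with unique best responses and at least two pure Nash equilibria. Best-response dynamics can oscillate under an $\omega$-fair schedule. They can also oscillate under an $(n-1)$-fair schedule in which at most two players move at a time.
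\end{theorem}

\subsection{Asynchronous Circuits}

In a Boolean circuit with feedback, each gate is a node, and each fixed input is a node with a constant reaction function. Lemma~\ref{lem:clique} gives a bound that does not depend on the size or fan-out of the circuit.

\begin{theorem}
Suppose that every gate has fan-in at most $d$ and that no gate reads its own output directly. If the circuit has two stable assignments on some input, then on that input it can oscillate under a $(d+1)$-fair schedule.
\end{theorem}
\begin{proof}
Either a synchronous trajectory oscillates, or the construction of Section~\ref{ssec:proof} applies with stages of length one. In the latter case, by Lemma~\ref{lem:clique}, a node that is idle for $\ell$ consecutive steps reads $\ell$ distinct nodes. So $\ell\leq d$.
\end{proof}

\subsection{Stateless Protocols and Routing}

In a \emph{stateless protocol}~\cite{DELSZ} on a loopless directed graph, an activated node computes labels for its outgoing edges from the labels on its incoming edges and a fixed input. We take a node's action to be its tuple of outgoing labels. Theorem~\ref{thm:main} then yields the following.

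\begin{theorem}
If a stateless protocol has two stable labelings, then its labels can oscillate under an $\omega$-fair schedule, where $\omega$ is the clique number of the underlying undirected graph.
\end{theorem}

This replaces the bound $n-1$ of~\cite{DELSZ} by $2$ on triangle-free networks and by $4$ on planar networks. In the model of BGP used in~\cite{JLSW}, it shows that two stable routing trees permit an $\omega$-fair oscillation, where $\omega$ is the largest number of pairwise neighboring autonomous systems.

\section{Complexity of the Threshold}

For self-independent systems, Theorem~\ref{thm:tight} leaves two possible thresholds on a general graph. Unless P $=$ NP, no efficient criterion distinguishes them, even when the clique number is known.

\begin{theorem}
Fix $k\geq1$. Given a graph $G$ and its clique number $\omega$, it is NP-hard to decide whether $\rho_{k,k}(G)=k(\omega-1)+1$.
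\end{theorem}
\begin{proof}
Karp's reduction~\cite{Karp} maps a CNF formula with $q$ clauses to a $q$-partite graph $F$ that contains $K_q$ if and only if the formula is satisfiable. Let $G$ be the disjoint union of $K_{q+2}$ and $F\vee C_5$. Its clique number is $\omega=q+2$. If $F$ contains $K_q$, then $\rho_{k,k}(G)=k(\omega-1)+1$ by Theorem~\ref{thm:tight}.

Otherwise, $F\vee C_5$ has clique number at most $q+1$, so its threshold is at most $kq+1\leq k(\omega-1)$. The threshold of $K_{q+2}$ is $k(\omega-1)$. Two stable states of a system on $G$ differ on one of these two components. We can make that component oscillate while running the other synchronously. Hence $\rho_{k,k}(G)=k(\omega-1)$.
\end{proof}

\section{Conclusions and Future Research}

Multiple equilibria permit oscillation as soon as nodes ignore their current actions and eventually forget the past. For stationary systems, the delay that an adversary needs is governed by the length of recall, the extent of blindness, and the largest clique in the network. Several questions remain.

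\topic{Time-dependent reactions.} Theorem~\ref{thm:main}(b) assumes that all limit states are stable. We do not know whether the same bound holds when two limit states are stable and others are not.

\topic{Directed networks.} The cliques in Lemma~\ref{lem:clique} are transitive tournaments in the relation of reading, whereas our lower bounds use every edge in both directions. What is the threshold when the directions are prescribed?

\topic{Fairness and concurrency.} A schedule with at most $c$ activations per step can be $r$-fair only if $r\geq n/c$. Theorems~\ref{thm:main} and~\ref{thm:pairs} treat $c=n$ and $c=2$. It would be interesting to determine the full tradeoff between $c$ and $r$ on sparse graphs.

\end{document}
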